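\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}

\title[Maximal subgroups of growing GGS-groups]{Maximal subgroups of growing GGS-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skipper and Thillaisundaram proved that all maximal subgroups of a branch growing GGS-group have finite index, provided that the defining vector satisfies a torsion-type condition. We give a short proof of their theorem, in which the analysis of Pervova's map $\Theta$ is replaced by the choice of a shortest conjugating element. A separate argument shows that the torsion-type condition can be omitted.
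\end{abstract}

\maketitle

\section{Introduction}

Among the most studied sources of branch groups are the Grigorchuk-Gupta-Sidki (GGS-)groups. Each acts on a regular rooted tree and has two generators, a rooted automorphism~$a$ and a directed automorphism~$b$. Skipper and Thillaisundaram~\cite{ST} carried the construction over to trees whose branching numbers $p^{m_1}<p^{m_2}<\cdots$ are powers of an odd prime~$p$. The resulting \emph{growing GGS-groups} are specified by an integer vector $\mathbf{e}=(e_1,\ldots,e_{p^{m_1}-1})$, and their generator~$b$ has infinite order.

Pervova~\cite{Per00,Per05} showed that in the torsion Grigorchuk groups and the torsion GGS-groups every maximal subgroup has finite index. Her method was extended to larger families of torsion groups in~\cite{AKT,KT}, and to the non-torsion GGS-groups on the $p$-regular tree in~\cite{FT}. Garciarena and Petschick~\cite{GP} gave a general criterion for constant spinal groups, which act on regular trees and have directed generators of finite order. On the other hand, some finitely generated branch groups do have maximal subgroups of infinite index, by work of Bondarenko~\cite{Bon} and of Francoeur and Garrido~\cite{FG}.

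The main result of~\cite{ST} concerns the vectors that satisfy the \emph{torsion-type condition}
\begin{equation}\label{eq:torsion}
\sum_{k=1}^{p^{m_1-i}-1} e_{kp^i}\equiv 0 \pmod{p^{i+1}}\quad\text{for all } i\in\{0,\ldots,m_1-1\}.
\end{equation}

\begin{theorem}[Skipper and Thillaisundaram]\label{thm:main}
If $G$ is a branch growing GGS-group for which~\eqref{eq:torsion} holds, then every maximal subgroup of~$G$ has finite index, and there are countably many of them. They include a normal subgroup of index~$q$ for each prime~$q$.
\end{theorem}

Our purpose is to give a simpler proof. Like~\cite{ST}, we follow Pervova's plan of finding first~$b$ and then~$a$ in projections of a prodense subgroup, and we use Francoeur's reduction~\cite{Fra} to such projections. That reduction holds for all finitely generated branch groups, including those with maximal subgroups of infinite index. It is the only result that we quote.

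The main change is in finding~$a$, which is the longest part of the original proof \cite[Sec.~4.3]{ST}. There one holds a power of~$b$ fixed and improves an approximation $a^rz$, with $z\in G'$, by iterating Pervova's map~$\Theta$. As $\Theta$ need not shorten~$z$, the elements of~$G'$ are divided into three types, which are followed through further subcases with the help of two results adapted from~\cite{Per05}. We conjugate the subgroup so that it contains~$a$ exactly, together with a conjugate $(b^k)^w$, and we measure the conjugator~$w$. Two comparisons of lengths then suffice (Proposition~\ref{prop:a}), and no cases arise.

The other two steps, Propositions~\ref{prop:b} and~\ref{prop:all}, rest on the ideas of \cite[Secs.~4.2 and~4.4]{ST}. In the first of them we treat all orbit sizes at once. We also have no need of the recursive presentation of the group in \cite[Sec.~3.1]{ST}, since a short induction supplies the one homomorphism that is required.

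Condition~\eqref{eq:torsion} enters only in Proposition~\ref{prop:b}. In the last section, which is not needed for Theorem~\ref{thm:main}, we reprove that proposition without it. This yields the following result, which to our knowledge is new.

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:main} hold for every branch growing GGS-group.
\end{theorem}

\medskip

\noindent\emph{Organisation.} Section~\ref{sec:prelim} fixes the terminology for rooted trees. Section~\ref{sec:groups} introduces the groups, their length function and their exponent sums. Theorem~\ref{thm:main} is proved in Section~\ref{sec:maximal}, and Theorem~\ref{thm:general} in Section~\ref{sec:general}.

\medskip

\noindent\emph{Notation.} Groups act on the right, and $g^h=h^{-1}gh$.

\section{Preliminaries}\label{sec:prelim}

A general reference for this section is~\cite{BGS}.

\subsection{Trees of growing degrees}
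Fix an odd prime~$p$ and positive integers $m_1<m_2<\cdots$, and put $X_i=\Z/p^{m_i}\Z$. (Our letter~$0$ is the letter $p^{m_i}$ of~\cite{ST}.) The vertices of level~$n$ of the rooted tree~$T$, which form its $n$th layer, are the words $x_1\cdots x_n$ with $x_i\in X_i$. Each word is joined to its one-letter extensions. The tree built in the same way from $X_{n+1},X_{n+2},\ldots$ is denoted by~$T_n$.

For $g\in\Aut T$ and a vertex~$u$ of level~$n$, the \emph{section} $g|_u\in\Aut T_n$ is defined by $(uv)^g=u^gv^{g|_u}$. Sections satisfy
\[
(gh)|_u=g|_u\,h|_{u^g}\qquad\text{and}\qquad g|_{uv}=(g|_u)|_v.
\]

\subsection{Subgroups and their projections}
For $K\le\Aut T$, let $\St_K(n)$ be the kernel of the action of~$K$ on the $n$th layer. The \emph{projection} of~$K$ at a vertex~$u$ is the group
\[
K_u=\{g|_u \mid g\in K,\ u^g=u\}.
\]
The rules for sections give
\begin{equation}\label{eq:proj}
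(K_u)_v=K_{uv}\qquad\text{and}\qquad (K^g)_{u^g}=(K_u)^{g|_u}\quad\text{for } g\in\Aut T.
\end{equation}
The \emph{rigid stabiliser} of~$u$ in~$K$ consists of the elements that move only descendants of~$u$. The group~$K$ is \emph{branch} if, for every~$n$, it is transitive on the $n$th layer and the rigid stabilisers of the vertices in that layer generate a subgroup of finite index. We use the same terminology for the trees~$T_n$.

\section{The growing GGS-groups and their basic properties}\label{sec:groups}

Let $\mathbf{e}=(e_1,\ldots,e_{p^{m_1}-1})$ be a non-zero integer vector. Put $e_0=0$, and $e_x=0$ for $x\ge p^{m_1}$. A residue class appearing as a subscript of~$e$ stands for its least non-negative representative.

For $n\ge0$, let $a_n\in\Aut T_n$ add~$1$ to the first letter of a word and leave the other letters alone. Let $b_n\in \Aut T_n$ fix the first layer and have the sections
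\[
b_n|_0=b_{n+1},\qquad b_n|_x=a_{n+1}^{\,e_x}\quad\text{for } x\in X_{n+1}\setminus\{0\}.
\]
Put $G_n=\langle a_n,b_n\rangle$. Then $G=G_0$ is the \emph{growing GGS-group} with defining vector~$\mathbf{e}$. We write $a,b$ for $a_n,b_n$ when the level is clear.

If $p$ divides every~$e_x$, then $G$ preserves the second letter of each word modulo~$p$, and so is not branch. We therefore fix, for the rest of the paper, an index
\[
r\in\{1,\ldots,p^{m_1}-1\}\quad\text{with}\quad p\nmid e_r.
\]
Among the first-level sections of~$b_n$ are the generators $b_{n+1}$ and $a_{n+1}^{\,e_r}$ of~$G_{n+1}$, and conjugation by powers of~$a_n$ moves them to any first-level vertex. By induction, $G_u=G_n$ for every vertex~$u$ of level~$n$. Moreover $b_n$ has infinite order, because $a_j^{\,ke_r}$ is a section of~$b_n^{\,k}$ for every $j>n$ and the orders of the~$a_j$ are unbounded.

Every $g\in G_n$ has an expression
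\begin{equation}\label{eq:word}
g=(b^{k_1})^{a^{t_1}}\cdots(b^{k_\ell})^{a^{t_\ell}}\,a^d,\qquad k_j\in\Z,\quad t_j,d\in X_{n+1}.
\end{equation}
We call $t_1,\ldots,t_\ell$ its \emph{positions}. The least possible~$\ell$ is the usual \emph{length}~$|g|$, as in~\cite{Per05}. Equivalently, $|g|$ is the least number of powers of~$b$ needed to write~$g$ as a product of powers of $a$ and~$b$. Thus $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. Since $g$ acts on the first layer by adding~$d$, the rule $\epsilon_a(g)=d$ defines a homomorphism $\epsilon_a\colon G_n\to X_{n+1}$.

For $x\in X_{n+1}$, the expression~\eqref{eq:word} gives
\begin{equation}\label{eq:section}
g|_x=c_1\cdots c_\ell,\qquad\text{where}\quad c_j=\begin{cases} b^{k_j}&\text{if } t_j=x,\\ a^{k_je_{x-t_j}}&\text{if } t_j\ne x.\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:count}
\big|\,g|_x\,\big|\le\#\{j\mid t_j=x\}.
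\end{equation}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(i)] For each~$n$ there is a homomorphism $\epsilon_b\colon G_n\to\Z$ with $a\mapsto0$ and $b\mapsto1$. For $g\in G_n$ we have $\epsilon_b(g)=\sum_v\epsilon_b(g|_v)$, where $v$ runs over any one layer of~$T_n$.
\item[(ii)] For $g\in G_n$, all sections of~$g$ at sufficiently deep levels have length at most~$1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must show that $\sum_j k_j=0$ whenever $g=1$ in~\eqref{eq:word}. We use induction on~$\ell$, for all~$n$ at once. Note that $d=0$. If all positions are equal, the claim holds because $b$ has infinite order. Otherwise each relation $g|_x=1$, written as in~\eqref{eq:section}, involves fewer than~$\ell$ powers of~$b$. Hence $\sum_{t_j=x}k_j=0$ for each~$x$, and we sum over~$x$. The formula for $\epsilon_b(g)$ follows from~\eqref{eq:section}, one level at a time.

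(ii) Consecutive positions in a shortest expression are distinct. So by~\eqref{eq:count}, passing to a first-level section never increases the length, and decreases it when it is at least~$2$.
\end{proof}

\section{Maximal subgroups}\label{sec:maximal}

\subsection{Prodense subgroups}
A subgroup $M$ of a group~$\Gamma$ is \emph{prodense} if $MN=\Gamma$ whenever $1\ne N\trianglelefteq\Gamma$.

\begin{theorem}[{Francoeur \cite[Prop.~2.22, Lem.~3.1 and Thm.~3.2]{Fra}}]\label{thm:Francoeur}
Let $\Gamma$ be a finitely generated branch group on a spherically homogeneous rooted tree.
\begin{enumerate}
\item[(i)] If $\Gamma$ has a maximal subgroup of infinite index, then it has a proper prodense subgroup.
\item[(ii)] If $M\le\Gamma$ is prodense and $u$ is a vertex, then $M_u$ is prodense in~$\Gamma_u$, and $M_u=\Gamma_u$ only if $M=\Gamma$.
\end{enumerate}
\end{theorem}

From now on, $G$ is a branch growing GGS-group and $M$ is a prodense subgroup of~$G$. Put
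\[
\PP_n=\{(M_u)^g\mid u\text{ a vertex of level }n,\ g\in G_n\}.
\]
Our aim is to show that $G_n\in\PP_n$ for some~$n$.

Let $K\in\PP_n$. By~\eqref{eq:proj} we have $K_x\in\PP_{n+1}$ for all $x\in X_{n+1}$. By Theorem~\ref{thm:Francoeur}(ii) we have $K\ker\epsilon_a=K\ker\epsilon_b=G_n$. Thus $K$ is transitive on the first layer, and $\epsilon_b(K)=\Z$.

\subsection{Obtaining a power of $b$}
The next proof condenses \cite[Sec.~4.2]{ST}. Its mechanism is the classical one for proving that a GGS-group is torsion; compare~\cite{Vov}.

\begin{proposition}\label{prop:b}
If~\eqref{eq:torsion} holds, then $b^k\in M_u$ for some vertex~$u$ and some~$k$ prime to~$p$.
\end{proposition}

\begin{proof}
Among the elements~$g$ of all the groups~$M_u$ that satisfy $p\nmid\epsilon_b(g)$, call those of least length \emph{minimal}. They exist, as $\epsilon_b(M)=\Z$. Let $g\in M_u\le G_n$ be minimal, take a shortest expression~\eqref{eq:word} for it, and put $p^i=\gcd(d,p^{m_{n+1}})$.

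The orbits of~$g$ on $X_{n+1}$ are the residue classes modulo~$p^i$. By Lemma~\ref{lem:basic}(i), some orbit~$C$ satisfies $p\nmid\sum_{y\in C}\epsilon_b(g|_y)$. Pick $x\in C$ and put
\[
h=(g^{\#C})|_x=g|_x\,g|_{x+d}\cdots g|_{x+(\#C-1)d}\in M_{ux}.
\]
Then $p\nmid\epsilon_b(h)$, and $|h|\le\#\{j\mid t_j\in C\}$ by~\eqref{eq:count}. Hence all positions lie in~$C$, and $h$ is minimal too. Now~\eqref{eq:section} gives
\[
\epsilon_a(h)=\sum_{j=1}^{\ell}k_j\sum_{y\in C}e_{y-t_j}=\epsilon_b(g)\sum_{s\ge1}e_{sp^i}.
\]
The last sum is divisible by~$p^{i+1}$ if $i<m_1$, by~\eqref{eq:torsion}, and it is zero if $i\ge m_1$. So after replacing $g$ by~$h$ at most $m_1+1$ times, we may assume that $d=0$. Then $C=\{x\}$, all positions equal~$x$, and $h=b^{\epsilon_b(g)}$.
\end{proof}

\subsection{Obtaining $a$}
We use the following standard observation about subgroups $K\le G_n$:
\begin{equation}\label{eq:all}
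\text{if } a\in K,\quad\text{then}\quad g|_x\in K_0\quad\text{for all } g\in K \text{ and } x\in X_{n+1}.
\end{equation}
Indeed, with $y=x^g$, the element $a^xga^{-y}$ of~$K$ fixes the vertex~$0$ and has section~$g|_x$ there.

\begin{proposition}\label{prop:a}
Suppose that $b^k\in M_u$ with $p\nmid k$. Then, for some~$n$, a member of~$\PP_n$ contains both $a$ and~$b^k$.
\end{proposition}

\begin{proof}
The group $M_{u0}$ contains~$b^k$, while $M_{ur}$ contains $a^{ke_r}$ and hence~$a$. These two groups are conjugate by~\eqref{eq:proj}, as $M_u$ is transitive on the first layer. So there exist $n\ge1$, $K\in\PP_n$ and $w\in G_n$ with
\[
a\in K\qquad\text{and}\qquad(b^k)^w\in K.
\]
Choose such $n$, $K$ and~$w$ with $|w|$ least, and take a shortest expression~\eqref{eq:word} for~$w$. Since $a\in K$, we may assume that $d=0$.

Write $w_0=w|_0$ and $w_r=w|_r$. The sections of $(b^k)^w$ at $0$ and~$r$ are $(b^k)^{w_0}$ and $(a^{ke_r})^{w_r}$, and both lie in~$K_0$ by~\eqref{eq:all}. Therefore $L=(K_0)^{w_r^{-1}}\in\PP_{n+1}$ satisfies
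\[
a\in L\qquad\text{and}\qquad (b^k)^{w_0w_r^{-1}}\in L.
\]
Minimality gives $|w|\le|w_0|+|w_r|$, so by~\eqref{eq:count} every position of~$w$ is $0$ or~$r$.

As $n\ge1$, we have $p^{m_{n+1}}-r>p^{m_1}$, and so $b^{a^r}$ has trivial section at~$0$. Thus $w_0$ is a power of~$b$, and $(b^k)^{w_r^{-1}}\in L$. Minimality now gives $|w|\le|w_r|$, so every position of~$w$ is~$r$. Then $w_r$ is a power of~$b$ as well, and $b^k\in L$.
\end{proof}

\subsection{Maximal subgroups of finite index}
It remains to remove the exponent~$k$. As in \cite[Sec.~4.4]{ST}, we collect the sections of an element with exponent sum~$1$.

\begin{proposition}\label{prop:all}
If $K\in\PP_n$ contains $a$ and~$b^k$, where $p\nmid k$, then $G_{n+i}\in\PP_{n+i}$ for some~$i$.
\end{proposition}

\begin{proof}
Choose $g\in K$ with $\epsilon_b(g)=1$. By Lemma~\ref{lem:basic}(ii), there is a level~$i$ at which every section~$g|_v$ lies in $\langle a\rangle\, b^{\epsilon_b(g|_v)}\langle a\rangle$.

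By~\eqref{eq:all}, the group~$K_0$ contains $a^{ke_r}$ and~$b^k$, so it again satisfies the hypothesis. Applying~\eqref{eq:all} $i$ times, we see that $L=K_{0\cdots0}\in\PP_{n+i}$ contains~$a$ and all the sections~$g|_v$ at level~$i$. Hence $L$ contains all the elements $b^{\epsilon_b(g|_v)}$. Their product is~$b$ by Lemma~\ref{lem:basic}(i), so $L=G_{n+i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\le G$ be prodense. By Propositions~\ref{prop:b}, \ref{prop:a} and~\ref{prop:all}, there is a vertex~$u$ such that a $G_u$-conjugate of~$M_u$, and hence $M_u$ itself, equals~$G_u$. So $M=G$ by Theorem~\ref{thm:Francoeur}(ii). By Theorem~\ref{thm:Francoeur}(i), every maximal subgroup of~$G$ has finite index. A finitely generated group has only countably many subgroups of finite index. Finally, for each prime~$q$ the subgroup $\epsilon_b^{-1}(q\Z)$ is normal of index~$q$, and is therefore maximal.
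\end{proof}

\section{Arbitrary defining vectors}\label{sec:general}

We keep the branch group~$G$ and its prodense subgroup~$M$, and we do not assume~\eqref{eq:torsion}. On the $p$-regular tree, the analogue of Proposition~\ref{prop:b} for non-torsion groups was proved in~\cite{FT} by length estimates. We use instead the cycle spaces of Schreier graphs, together with the usual argument for Nakayama's lemma.

Let $\alpha,\beta\colon G_n\to\F_p$ be the reductions of $\epsilon_a,\epsilon_b$ modulo~$p$. As $MG'=G$, there is a finite set $S\subseteq M$ such that $H=\langle S\rangle$ satisfies $HG'=G$.

\begin{lemma}\label{lem:dense}
The group~$H$ is transitive on every layer, and $(\alpha,\beta)$ maps every~$H_u$ onto~$\F_p^{\,2}$.
\end{lemma}

\begin{proof}
Each $G/\St_G(i)$ is a finite $p$-group, since it embeds in an iterated wreath product of cyclic $p$-groups. Its derived subgroup therefore lies in its Frattini subgroup, and so $H\St_G(i)=G$ for all~$i$. This gives transitivity. It also shows that $H_u$ maps onto $Q=G_n/\St_{G_n}(2)$, where $n$ is the level of~$u$. The $p$-group~$Q$ is non-abelian, because $b$ and $b^{a^r}$ act differently on the children of~$r$. Hence the images of $a$ and~$b$ form a basis of its Frattini quotient, and the surjection $(\alpha,\beta)$ factors through~$Q$.
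\end{proof}

Let $\Gamma_n$ be the connected graph on the $n$th layer that has, for each vertex~$u$ and each $s\in S$, an edge $(u,s)$ from $u$ to~$u^s$ with label~$s|_u$. The label of a path is the product of the labels of its edges, inverted for edges crossed backwards. The labels of the closed paths at~$u$ are exactly the elements of~$H_u$. The graph $\Gamma_{n+1}$ covers~$\Gamma_n$, the lifts of $f=(u,s)$ being the edges $fx=(ux,s)$ for $x\in X_{n+1}$.

By Lemma~\ref{lem:basic}(ii) and~\eqref{eq:section}, at all sufficiently deep levels every edge label is a power of~$a$ or a power of~$b$. We consider only such levels. Let $B$ be the set of edges~$f$ of~$\Gamma_n$ whose label is a non-trivial power~$b^{k_f}$. For $f\in B$, the lift~$f0$ has label~$b^{k_f}$, and the other lifts~$fx$ have labels~$a^{k_fe_x}$. All remaining edges of~$\Gamma_{n+1}$ have trivial label. We may thus identify the sets~$B$ at all these levels via $f\mapsto f0$.

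A \emph{flow} is an $\F_p$-valued function on the edges whose inflow and outflow agree at each vertex. A closed path defines a flow, by counting its edges with signs. Every flow is a linear combination of closed paths lying in its support. By connectedness, it is also defined by a single closed path at any prescribed vertex. We evaluate $\alpha$ and~$\beta$ on edges through their labels, and extend linearly to flows. Note that $\beta(z)=\sum_{f\in B}k_fz(f)$ depends only on the restriction of~$z$ to~$B$.

\begin{proposition}\label{prop:general}
We have $b^k\in H_u\le M_u$ for some vertex~$u$ and some~$k$ prime to~$p$.
\end{proposition}

\begin{proof}
Let $Z_n\le\F_p^{\,B}$ be the space of restrictions to~$B$ of flows on~$\Gamma_n$. A flow~$z$ on~$\Gamma_n$ has a \emph{pull-back}~$\tilde z$ on~$\Gamma_{n+1}$, given by $\tilde z(fx)=z(f)$. This is a flow with the same restriction to~$B$, and
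\begin{equation}\label{eq:pullback}
\alpha(\tilde z)=(e_1+\cdots+e_{p^{m_1}-1})\,\beta(\tilde z).
\end{equation}
In particular $Z_n\le Z_{n+1}$. As $B$ is finite, we can fix~$n$ with $Z_{n-1}=Z_n=Z_{n+1}$. Call this space~$Z$.

We claim that every element of~$Z$ comes from a closed path in~$\Gamma_n$ that lifts to a closed path in~$\Gamma_{n+1}$. By Lemma~\ref{lem:dense}, there is a flow on~$\Gamma_n$ with $\alpha=1$ and $\beta=0$. Since $Z_{n-1}=Z_n$, some pull-back from~$\Gamma_{n-1}$ agrees with it on~$B$, and this pull-back has $\alpha=0$ by~\eqref{eq:pullback}. Their difference vanishes on~$B$ and has $\alpha=1$. Represent it by a closed path~$\delta$, so that the value of~$\epsilon_a$ on the label of~$\delta$ generates~$X_{n+1}$. If $\gamma$ is any closed path at the same vertex, then the label of $\gamma\delta^j$ lies in $\ker\epsilon_a$ for a suitable~$j$. The lifts of $\gamma\delta^j$ are then closed, and its flow agrees with that of~$\gamma$ on~$B$. This proves the claim.

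For a flow~$z$ on~$\Gamma_{n+1}$ and $x\in X_{n+1}$, define $z_x\in\F_p^{\,B}$ by $z_x(f)=z(fx)$. Let $W$ be the space of all the tuples $(z_x)_{x\in X_{n+1}}$ so obtained. The map $ux\mapsto u(x+1)$ commutes with the action of~$G$ on the $(n+1)$st layer, so it induces an automorphism of the unlabelled graph~$\Gamma_{n+1}$. Hence $W$ is invariant under the cyclic shift~$\tau$ of the coordinates. Since $z_0\in Z_{n+1}=Z$ for every~$z$, it follows that $W$ lies in $V=Z^{X_{n+1}}$.

The map $V\to Z$ that sums the coordinates has kernel $(\tau-1)V$, and by the claim it maps $W$ onto~$Z$. Thus $V=W+(\tau-1)V$, and by iteration $V=W+(\tau-1)^jV$ for all~$j$. In characteristic~$p$ we have $(\tau-1)^{p^{m_{n+1}}}=0$, so $W=V$.

By Lemma~\ref{lem:dense}, some $\zeta\in Z$ has $\beta(\zeta)\ne0$. As $W=V$, there is a flow~$z$ on~$\Gamma_{n+1}$ with $z_0=\zeta$ and $z_x=0$ for all $x\ne0$. Every edge in its support is labelled by a power of~$b$, and $\beta(z)\ne0$. So some closed path in this support has label~$b^k$ with $p\nmid k$.
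\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Repeat the proof of Theorem~\ref{thm:main}, with Proposition~\ref{prop:general} in place of Proposition~\ref{prop:b}.
\end{proof}

\begin{thebibliography}{AKT16}

\bibitem[AKT16]{AKT} T.~Alexoudas, B.~Klopsch and A.~Thillaisundaram, Maximal subgroups of multi-edge spinal groups, \emph{Groups Geom. Dyn.} \textbf{10} (2016), 619--648.

\bibitem[BG\v{S}03]{BGS} L.~Bartholdi, R.\,I.~Grigorchuk and Z.~\v{S}uni\'{k}, Branch groups, in: \emph{Handbook of algebra}, Vol.~3, North-Holland, Amsterdam, 2003.

\bibitem[Bon10]{Bon} I.\,V.~Bondarenko, Finite generation of iterated wreath products, \emph{Arch. Math. (Basel)} \textbf{95} (2010), 301--308.

\bibitem[Fra20]{Fra} D.~Francoeur, On maximal subgroups of infinite index in branch and weakly branch groups, \emph{J. Algebra} \textbf{560} (2020), 818--851; arXiv:2004.01696.

\bibitem[FG18]{FG} D.~Francoeur and A.~Garrido, Maximal subgroups of groups of intermediate growth, \emph{Adv. Math.} \textbf{340} (2018), 1067--1107.

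\bibitem[FT22]{FT} D.~Francoeur and A.~Thillaisundaram, Maximal subgroups of non-torsion Grigorchuk-Gupta-Sidki groups, \emph{Canad. Math. Bull.} \textbf{65} (2022), 825--844; arXiv:2005.02346.

\bibitem[GP24]{GP} M.\,E.~Garciarena and J.\,M.~Petschick, Maximal subgroups in torsion branch groups, arXiv:2410.06783.

\bibitem[KT18]{KT} B.~Klopsch and A.~Thillaisundaram, Maximal subgroups and irreducible representations of generalized multi-edge spinal groups, \emph{Proc. Edinb. Math. Soc.} \textbf{61} (2018), 673--703.

\bibitem[Per00]{Per00} E.\,L.~Pervova, Everywhere dense subgroups of a group of tree automorphisms, \emph{Tr. Mat. Inst. Steklova} \textbf{231} (2000), 356--367.

\bibitem[Per05]{Per05} E.\,L.~Pervova, Maximal subgroups of some non locally finite $p$-groups, \emph{Internat. J. Algebra Comput.} \textbf{15} (2005), 1129--1150.

\bibitem[ST24]{ST} R.~Skipper and A.~Thillaisundaram, GGS-groups acting on trees of growing degrees, arXiv:2405.20961.

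\bibitem[Vov00]{Vov} T.~Vovkivsky, Infinite torsion groups arising as generalizations of the second Grigorchuk group, in: \emph{Algebra (Moscow, 1998)}, de Gruyter, Berlin, 2000, 357--377.

\end{thebibliography}

\end{document}
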